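\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Top}{\mathrm{Top}}

\title{On the Fixed-Parameter Tractability of Feedback Vertex Set
Reconfiguration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
We give a short, self-contained proof of the theorem of Mouawad, Nishimura,
Raman, Simjour, and Suzuki that {\sc Feedback Vertex Set Reconfiguration} is
fixed-parameter tractable in the bound $k$ on the solution size. The proof
uses neither reduction rules nor branching. We root the forest left by the
source solution, mark $O(k^3)$ vertices, and show that every solution remains
a solution when its vertices move up to their nearest marked ancestors.
Breadth-first search on sets of marked vertices then solves the decision,
search, and shortest path variants in time $O^*(2^{O(k\log k)})$. The same
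marking leads to a kernel consisting of one simple graph with $O(k^3)$
vertices and edges.
\end{abstract}

\section{Introduction}

In a reconfiguration problem we are given two solutions $S$ and $T$, and must
get from one to the other by small changes, holding a solution at all
times~\cite{Ito}. Here the solutions are the feedback vertex sets of size at
most $k$ in a graph, a change inserts or removes one vertex, and at most
$\ell$ changes are allowed.

Mouawad, Nishimura, Raman, Simjour, and Suzuki~\cite{MNRSS} began the
parameterized study of such problems. Their main algorithmic theorem, which is
the subject of this paper, states that {\sc Feedback Vertex Set
Reconfiguration} and its search variant are fixed-parameter tractable in $k$
alone. The obstacle is that arbitrarily many vertices can occur in minimal
solutions. Their proof adapts the ten reduction rules of Bodlaender's cubic
kernel~\cite{Bod}, checks that his counting lemmas survive the changes, and
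produces up to $k+1$ instances that trade capacity against length.

Other tools are now available. Saito and Tamura~\cite{ST} treat
reconfiguration by token jumping, for feedback vertex sets and more general
deletion sets, using a relaxation of the compact representations of Guo et
al.~\cite{Guo}. They build a list of representations by reduction and
branching rules, and then determine when two entries represent adjacent
solutions. Cubic reductions have also been designed for counting, by Jansen
and van der Steenhoven~\cite{JS}, and for enumeration, by Bougeret et
al.~\cite{BGSS}. The first of these lends itself to reconfiguration as well.
It combines an approximation algorithm for feedback vertex sets avoiding a
given vertex, rules that delete edges and vertices, and a count of what
remains.

Our proof leaves the graph unchanged. We write down a set $M$ of $O(k^3)$
vertices and a map into $M$ that sends all solutions to solutions, and hence
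sends reconfiguration sequences to reconfiguration sequences. The only
estimate required is that a forest has fewer edges than vertices. The theorem
is proved in Section~\ref{sec-fvs}, including the bound on the length and the
running time reported in~\cite{MNRSS}. Section~\ref{sec-kernel} is not needed
for the theorem; it shows that the cubic kernel, a by-product of the original
proof, can be recovered too.

Several of the ingredients have precedents. Lemma~\ref{lem-map} extends the
projection argument used for hitting sets in~\cite{MNRSS}. Our heavy pairs
play the part of Bodlaender's double edges~\cite{Bod}, and
Lemma~\ref{lem-heavy} is a relative of the bound of Guo et al.~\cite{Guo} on
the reduced forest outside a known solution. Marking lowest common ancestors
is common in kernelization (see, for example,~\cite{FLMS}), and moving a
vertex towards the root is the classical exchange argument for hitting paths
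in a tree. What we add is a choice of marks for which one exchange map serves
every solution at once.

\section{Preliminaries}

The input graph $G$ is simple and undirected. Multigraphs occur only in
Section~\ref{sec-kernel}, where a loop or two parallel edges count as a cycle.
The notation $O^*$ hides factors polynomial in the input size. In a rooted
forest, each vertex counts as one of its own ancestors.

A {\em feedback vertex set} is a set of vertices that meets every cycle. Given
a positive integer $k$, a {\em solution} is a feedback vertex set of size at
most $k$. The {\em reconfiguration graph} $R(G,k)$ has the solutions as its
nodes, two being adjacent when their symmetric difference is a single vertex.
A {\em reconfiguration sequence} is a walk in $R(G,k)$.

\begin{definition}
An instance $(G,S,T,k,\ell)$ of {\sc Feedback Vertex Set Reconfiguration},
where $S$ and $T$ are solutions, asks whether there is a reconfiguration
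sequence from $S$ to $T$ with at most $\ell$ steps. The {\em search variant}
asks for such a sequence, and the {\em shortest path variant} asks for one
with as few steps as possible.
\end{definition}

A problem is in {\em FPT} with parameter $k$ if it can be solved in time
$O^*(f(k))$ for some computable function $f$. For a partial function $\varphi$
and a set $X$, we write $\varphi(X)$ for the set of those values $\varphi(v)$,
$v\in X$, that are defined.

\section{Fixed-Parameter Tractability}

We begin with a condition under which the search can be confined to a set $M$
of vertices.

\begin{lemma}\label{lem-map}
Let $S\cup T\subseteq M\subseteq V(G)$, and let $\varphi$ be a partial
function from $V(G)$ to $M$ that fixes each vertex of $M$. Suppose that
$\varphi(X)$ is a solution for every solution $X$. If $T$ is reachable from
$S$, then some shortest reconfiguration sequence from $S$ to $T$ consists of
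subsets of $M$.
\end{lemma}

\begin{proof}
Apply $\varphi$ to each set in a shortest sequence. The ends $S$ and $T$ do
not change. Since $\varphi(X\cup\{v\})$ is obtained from $\varphi(X)$ by
adding at most one vertex, consecutive images are equal or adjacent. Omit the
repetitions. \qed
\end{proof}

For {\sc Bounded Hitting Set}, the same argument applies with $M$ the union of
$S$, $T$, and all minimal solutions, and with $\varphi$ undefined outside $M$;
this is essentially what is done in~\cite{MNRSS}. For feedback vertex sets
that union can be the whole graph, so we will move vertices as well as discard
them.

\subsection{Undirected Feedback Vertex Set}\label{sec-fvs}

Root each tree of the forest $F=G-S$ arbitrarily. A {\em pair} is a set
$\{a,b\}\subseteq S$, where $a=b$ is allowed. An {\em $ab$-ear} is a path from
$a$ to $b$ (a cycle through $a$, if $a=b$) that has at least one other vertex,
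and all of whose other vertices lie in $F$. These {\em inner} vertices form a
path in $F$, and the one nearest the root is the {\em top} of the ear. Let
$\Top(a,b)$ be the set of tops of all $ab$-ears. The pair $\{a,b\}$ is
{\em heavy} if $|\Top(a,b)|>2k+1$, and {\em light} otherwise.

\begin{lemma}\label{lem-heavy}
Every solution meets every heavy pair.
\end{lemma}

\begin{proof}
Suppose that a solution $X$ misses the pair $\{a,b\}$. Let $t=|\Top(a,b)|$,
and let $U$ be the set of inner vertices of all $ab$-ears. Say that an edge
{\em descends} from $u\in U$ if it joins $u$ to $a$, to $b$, or to a child of
$u$ in $U$. Of the two edges of an $ab$-ear at an inner vertex $u$, at least
one descends from $u$, and both do if $u$ is the top.

Choose two descending edges for each vertex of $\Top(a,b)$, and one for each
other vertex of $U$. No edge descends from both of its ends, so we have chosen
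$|U|+t$ distinct edges. A vertex of $U$ is incident with at most three of
them: those chosen for it, and the edge to its parent.

Let $x=|X\cap U|$. At least $|U|+t-3x$ chosen edges avoid $X$. They form a
forest on $(U\setminus X)\cup\{a,b\}$, a non-empty set of at most $|U|-x+2$
vertices. Hence
\[
  |U|+t-3x \;\le\; |U|-x+1 .
\]
Thus $t\le 2x+1\le 2k+1$, and the pair is light. \qed
\end{proof}

We now define the set of {\em marked} vertices to be
\[
  M \;=\; S\,\cup\, T\,\cup \bigcup_{\{a,b\}\text{ light}} \Top(a,b).
\]
Then $|M|\le 2k+(2k+1)\binom{k+1}{2}=O(k^3)$. An ear is determined by its
first and last edges, so we can list all ears, and compute $M$, in polynomial
time.

For $v\in S$ let $\varphi(v)=v$. For $v\in V(F)$ let $\varphi(v)$ be the
nearest marked ancestor of $v$, left undefined if there is none. Note that
$\varphi$ fixes each vertex of $M$.

\begin{lemma}\label{lem-cycle}
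If a cycle $C$ of $G$ contains no heavy pair, then for every vertex $v$ of
$C$, the vertex $\varphi(v)$ is defined and lies on $C$.
\end{lemma}

\begin{proof}
This is clear for $v\in S$. Otherwise, follow $C$ from $v$ in both directions
until it first meets the feedback vertex set $S$, say in $a$ and $b$. This
traces an $ab$-ear. Since $\{a,b\}$ is light, the top of the ear is marked.
So $\varphi(v)$ lies on the path in $F$ from $v$ up to this top, and that path
is part of the ear. \qed
\end{proof}

\begin{theorem}\label{thm-main}
{\sc Feedback Vertex Set Reconfiguration} and its search and shortest path
variants can be solved in time $O^*(2^{O(k\log k)})$. In particular, all three
are in FPT with parameter $k$.
\end{theorem}

\begin{proof}
Let $X$ be a solution and $C$ a cycle of $G$. If $C$ contains a heavy pair,
then by Lemma~\ref{lem-heavy} a vertex of that pair is in $X$, and hence in
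$\varphi(X)$. If not, take any vertex $v\in X$ on $C$; by
Lemma~\ref{lem-cycle}, $\varphi(v)$ lies on $C$. So $\varphi(X)$ meets every
cycle, and as $|\varphi(X)|\le|X|\le k$, it is a solution.

By Lemma~\ref{lem-map}, breadth-first search from $S$ among the solutions
contained in $M$ finds a shortest reconfiguration sequence to $T$ whenever any
sequence exists, and we compare its length with $\ell$. There are at most
$(|M|+1)^k=2^{O(k\log k)}$ such solutions, and the neighbours of each can be
listed in polynomial time. \qed
\end{proof}

\subsection{A Cubic Kernel}\label{sec-kernel}

To obtain a small instance, we contract $G$ along $\varphi$. Let $D$ be the
set of vertices at which $\varphi$ is undefined. For each $m\in M$, the set
$\varphi^{-1}(m)$ induces a tree: it is $\{m\}$ if $m\in S$, and a subtree of
$F$ with root $m$ otherwise. Form a multigraph $H$ on $M$ by deleting $D$,
contracting each $\varphi^{-1}(m)$ to $m$ while keeping parallel edges, and
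adding two edges $ab$ for each heavy pair $\{a,b\}$ (one loop, if $a=b$).

\begin{lemma}\label{lem-contract}
A set $X\subseteq M$ is a feedback vertex set of $H$ if and only if it is a
feedback vertex set of $G$ that meets every heavy pair. Consequently, the
solutions of $H$ are exactly the solutions of $G$ contained in $M$.
\end{lemma}

\begin{proof}
If $X$ misses a heavy pair, then the added edges give a cycle in $H-X$. So
assume that $X$ meets every heavy pair. Then $H-X$ arises from
$G_X=G-D-\varphi^{-1}(X)$ by contracting disjoint induced trees, and thus is a
forest exactly when $G_X$ is.

If $G-X$ is a forest, so is its subgraph $G_X$. If $G-X$ has a cycle $C$, then
$C$ contains no heavy pair. By Lemma~\ref{lem-cycle}, $\varphi$ maps every
vertex of $C$ into $C$, and hence outside $X$, so $C$ is a cycle of $G_X$. The
last assertion now follows from Lemma~\ref{lem-heavy}. \qed
\end{proof}

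Thus $H$ is already an equivalent instance with $O(k^3)$ vertices. To bound
the number of edges as well, we use the edge deletion argument of Jansen and
van der Steenhoven~\cite{JS}, which is given in full in the next proof.

\begin{theorem}\label{thm-kernel}
In polynomial time one can compute a simple graph $G'$ with $O(k^3)$ vertices
and edges such that $S$ and $T$ are solutions of $G'$, and their distance in
$R(G',k)$ equals their distance in $R(G,k)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-contract} and the proof of Theorem~\ref{thm-main}, the
distance from $S$ to $T$ (possibly infinite) is the same in $R(H,k)$ as in
$R(G,k)$. We take each $a\in S$ in turn and delete edges at $a$ without
changing the set of solutions. If $\{a\}$ is heavy, we keep only the loop at
$a$, which already forces $a$ into every solution.

Otherwise let $Z=(S\setminus\{a\})\cup\Top(a,a)$. This is a subset of $M$ of
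size at most $3k$ that meets every heavy pair. It also meets every cycle of
$G$, as a cycle missing $S\setminus\{a\}$ is an $aa$-ear. By
Lemma~\ref{lem-contract}, $Z$ is a feedback vertex set of $H$, and so of the
current subgraph of $H$. In that subgraph, for $z\in Z$, call an edge a
{\em $z$-edge} if it begins a path from $a$ to $z$ with no internal vertex in
$Z$. Two such paths with different first edges are internally disjoint, since
otherwise their union would contain a cycle missing $Z$. For each $z\in Z$
select $k+2$ of the $z$-edges, or all of them if there are fewer. Delete the
edges at $a$ that were never selected.

Suppose that a set $X$ of at most $k$ vertices misses a cycle that uses one of
these deleted edges, $e$. Follow the cycle from $a$ along $e$ to its first
vertex $z$ in $Z$. Then $a,z\notin X$, and $e$ is an unselected $z$-edge, so
$k+2$ internally disjoint paths from $a$ to $z$ remain. Two of them miss $X$,
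and together they form a cycle. Hence the deletion creates no new solution,
and it clearly destroys none.

At the end, each vertex of $S$ has degree at most $3k(k+2)$, and the other
vertices induce a forest. So at most $|M|+3k^2(k+2)=O(k^3)$ edges remain.
Subdivide each edge twice to obtain a simple graph $G'$. This does not affect
which subsets of $M$ are solutions. Every cycle through a new vertex contains
the ends of the edge that it subdivides, so Lemma~\ref{lem-map} applies to
$G'$ with each new vertex mapped to one of those ends. The distance from $S$
to $T$ is therefore unchanged. \qed
\end{proof}

A finite distance is less than $(|M|+1)^k$. Hence the single instance
$(G',S,T,k,\min\{\ell,(|M|+1)^k\})$ is equivalent to the input, and its
encoding has length polynomial in $k$.

\section{Conclusions and Further Questions}

The tractability of {\sc Feedback Vertex Set Reconfiguration} rests on two
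facts: a pair with many ear tops is hit by every solution, and on a cycle with
no such pair each vertex can climb to a marked vertex without leaving the
cycle. Because $S$ and $T$ are marked, no adjustment of capacity or length is
needed.

It would be interesting to know whether the length-bounded problem has a
kernel with $O(k^2)$ vertices, and whether a map of the same kind exists for
other deletion problems, with a rooted tree decomposition taking the place of
the forest $F$.

\end{document}
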